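\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\intpart}[1]{\left\lfloor#1\right\rfloor}

\title[The sharp Pohst inequality for one complex place]{The sharp Pohst inequality for one complex place, and its order of growth in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remak's bound for the discriminant of a number field generated by a unit involves the supremum of
$\prod_{i<j}|1-y_i/y_j|$ over the tuples of a given signature $(r_1,r_2)$. We compute this supremum for
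$r_2=1$ in every degree, proving a conjecture of Battistoni and Molteni which was known up to degree five.
The proof needs no computer. For arbitrary $r_2\geq1$ we show that the supremum is
$2^{\intpart{r_1/2}}(2r_2)^{r_2}$ times a factor whose logarithm has exact order
$\min\{r_1,\log^2(2r_2)\}\log(2r_2)$, and that two additional real variables exactly double it once $r_1$
exceeds a constant multiple of $\log^3(2r_2)$.
\end{abstract}

\maketitle

\section{Introduction}
Apart from CM fields, only finitely many number fields of a given signature $(r_1,r_2)$ have regulator
below a given bound. The method of Astudillo, Diaz y Diaz and Friedman~\cite{ADF} for listing them starts
from an inequality of Remak~\cite{Remak} between discriminant and regulator, and its reach depends on the
size of
\[
 P_{n,r_2}(y_1,\ldots,y_n)\coloneqq\prod_{1\leq i<j\leq n}\Big|1-\frac{y_i}{y_j}\Big|,
 \qquad 0<|y_1|\leq\cdots\leq|y_n|.
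\]
Here $n=r_1+2r_2$, exactly $r_1$ entries are real, and the others form $r_2$ conjugate couples. We write
$S_{n,r_2}$ for the supremum of $P_{n,r_2}$.

Remak proved that $S_{n,r_2}\leq n^{n/2}$ (see also Bertin~\cite{Bertin}), and the roots of $z^n\pm1$ give
equality when $r_1\leq2$. At the other extreme, $S_{n,0}=2^{\intpart{n/2}}$. This is due to
Pohst~\cite{Pohst} for $n\leq11$, and in general to Battistoni and Molteni~\cite{BM1} and to
Raposo~\cite{Rap1}. Raposo~\cite{Rap2} refined it by taking the signs into account, and
Kominers~\cite{Kom} recently gave a short proof of the refinement by convexity.

Less is known in between. For $r_2=1$, Friedman and Ram\'irez-Raposo~\cite{FR} obtained $S_{7,1}\leq e^6$.
Put
\[
 M\coloneqq\frac{3^{15/2}}{4\cdot7^{7/2}}=1.0435\ldots
\]
With the help of extensive machine computations, Battistoni and Molteni~\cite{BM2} proved that
$S_{5,1}=16M$ and
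\[
 S_{6,1}\leq34.89,\qquad S_{7,1}\leq65.81,\qquad S_{8,1}\leq80,\qquad S_{9,1}\leq233.1.
\]
For general $n$ they noted the bound $2^{\intpart{(5n-8)/2}}$. Following Battistoni~\cite{Bat}, they
conjectured a formula for $S_{n,1}$ in all degrees, and also that the place of the conjugate couple in the
ordering does not affect the supremum~\cite[Section~8]{BM2}. Our first result proves both statements.

\begin{theorem}\label{thOne}
For every $n\geq4$,
\[
 S_{n,1}=\begin{cases}2^{(n+4)/2}& n\text{ even},\\ 2^{(n+3)/2}\,M& n\text{ odd}.\end{cases}
\]
The supremum is the same for each prescribed place of the conjugate couple in the ordering.
\end{theorem}

In particular, the true values in degrees $6$, $7$, $8$, $9$ are $32$, $33.39\ldots$, $64$, $66.78\ldots$

Battistoni~\cite{Bat} conjectured an iterative behaviour of the suprema on the basis of numerical
experiments. The next result establishes it for any number of complex places.

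\begin{theorem}\label{thRec}
There is an absolute constant $C$ such that $S_{n+2,r_2}=2S_{n,r_2}$ whenever $r_2\geq1$ and
$r_1=n-2r_2\geq C\log^3(2r_2)$.
\end{theorem}

The last theorem compares $S_{n,r_2}$ with the product of Pohst's constant for the real entries and Remak's
constant for the non-real ones.

\begin{theorem}\label{thAll}
For all $r_1\geq0$ and $r_2\geq1$, with absolute implied constants,
\[
 \Delta(r_1,r_2)\coloneqq\log\frac{S_{n,r_2}}{2^{\intpart{r_1/2}}(2r_2)^{r_2}}
 \asymp\min\{r_1,\log^2(2r_2)\}\,\log(2r_2).
\]
\end{theorem}

These results have the following consequences for a number field $K$ with discriminant $d_K$ and regulator
$R_K$. For a unit $\epsi$, let $m_K(\epsi)$ be its Euclidean length in the logarithmic unit lattice.

\begin{corollary}\label{corRemak}
Let $K=\Q(\epsi)$ have degree $n\geq4$ and one complex place, where $\epsi$ is a unit. Then
\[
 \log|d_K|\leq(n+4)\log2+m_K(\epsi)\sqrt{(n^3-n-6)/3}.
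\]
\end{corollary}

\begin{corollary}\label{corSeven}
Exactly $135$ fields of signature $(5,1)$ have $R_K\leq8$. All of them satisfy $|d_K|\leq11755159$.
\end{corollary}

The unconditional list in~\cite{BM2} consists of the $59$ fields with $R_K\leq6.10$.

As in~\cite{Rap2,Kom}, we regard the real entries as charges placed at the points $\log|y_i|$, and the
convexity of $\log(1+e^{-s})$ exploited in~\cite{Kom} matters here too. We write each pair interaction as
an integral over the intervals containing both points. This is the one-dimensional case of a classical
decomposition of radial potentials (see~\cite{HS}). It turns $\log P_{n,1}$ into the integral of a
quadratic polynomial in two integers, which can be bounded for all degrees and sign patterns at once.

Section~\ref{secCor} deduces the corollaries. Section~\ref{secReal} gives the integral formula in the
totally real case and Section~\ref{secFormula} extends it to $r_2=1$. Theorem~\ref{thOne} is proved in
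Section~\ref{secOne}, and Theorems~\ref{thRec} and~\ref{thAll} in Section~\ref{secAll}.
Section~\ref{secFinal} describes what remains open.

\section{Proof of the corollaries}\label{secCor}
For $K=\Q(\epsi)$ with $\epsi$ a unit, Remak's inequality, as stated in~\cite[Proposition~1]{BM2}, gives
\[
 \log|d_K|\leq2\log S_{n,r_2}+m_K(\epsi)\sqrt{(n^3-n-4r_2^3-2r_2)/3}.
\]
Since $M^2<2$, Corollary~\ref{corRemak} follows from Theorem~\ref{thOne}.

Battistoni~\cite[Theorem~3]{Bat} proved the statement of Corollary~\ref{corSeven} under the hypothesis
that $S_{7,1}$ has its conjectured value $32M$. Theorem~\ref{thOne} supplies this hypothesis. The
computations with number fields are his, and we have not repeated them.

\section{The totally real case}\label{secReal}
The product vanishes on tuples with a repeated entry, and it does not depend on how entries of equal
modulus are ordered. We therefore regard it as a function $P(\Y)$ of a finite set $\Y$ of non-zero complex
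numbers. Adjoining a real number $x$, or the couple $\pm x$, and letting $x\to0$ or $x\to\infty$, we see that
\begin{equation}\label{eqMono}
 S_{n+1,r_2}\geq S_{n,r_2},\qquad S_{n+2,r_2}\geq2S_{n,r_2}.
\end{equation}

The \emph{position} of $y$ is $t(y)\coloneqq\log|y|$. Distances between elements, and membership of an
element in an interval, always refer to positions. We write $x_+=\max(x,0)$.

We give the set of bounded intervals $I=(u,v)\subset\R$ the measure $dI=du\,dv$. Let $F$ be $C^1$ and
piecewise $C^2$ on $(0,\infty)$, with $F,F',F''$ exponentially small at infinity. Integration by parts gives
\begin{equation}\label{eqTent}
 F(|t-t'|)=\int_{|t-t'|}^\infty(s-|t-t'|)F''(s)\,ds=\int_{I\ni t,t'}F''(|I|)\,dI.
\end{equation}
The case $t=t'$ is included when $F''$ is bounded. In integrals over $I$, functions of $s$ are always
evaluated at $s=|I|$. With $c\coloneqq\cosh s$, put
\[
 k\coloneqq\frac{d^2}{ds^2}\log(1+e^{-s})=\frac1{2(c+1)},\qquad
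 \tau\coloneqq-\frac{d^2}{ds^2}\log(1-e^{-2s})=\frac1{c^2-1}.
\]

\begin{lemma}\label{lemReal}
Let $Y$ consist of $p$ positive and $q$ negative numbers. Let $p_I$ and $q_I$ count those lying in $I$,
and let $Q_I\coloneqq q_I-p_I$. Then
\begin{equation}\label{eqD}
 D(Y)\coloneqq\frac{|Y|}2\log2-\log P(Y)
 =\int\Big[\frac k2Q_I^2+\tau\binom{p_I}2+\tau\binom{q_I}2\Big]dI.
\end{equation}
Moreover,
\begin{equation}\label{eqCharge}
 \int kQ_I\,dI=(q-p)\log2,\qquad\text{and}\qquad
 \int_{Q_I\text{ odd}}k\,dI\geq\log2\quad\text{if $|Y|$ is odd}.
\end{equation}
\end{lemma}
\begin{proof}
Two elements at distance $s$ contribute $\log(1+e^{-s})$ to $\log P(Y)$ if their signs differ, and
$\log(1-e^{-s})$ otherwise. By~\eqref{eqTent},
\[
 \log P(Y)=\int\Big[kp_Iq_I-(k+\tau)\Big(\binom{p_I}2+\binom{q_I}2\Big)\Big]dI.
\]
The coefficient of $k$ is $(p_I+q_I-Q_I^2)/2$, and $\int_{I\ni t}k\,dI=\log2$ for every $t$. This
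proves~\eqref{eqD} and the first formula in~\eqref{eqCharge}. For the second, apply the first to the same
positions, taken in increasing order and given the alternating signs $-,+,\ldots,-$. The parity of every
$Q_I$ is unchanged, while now $|Q_I|\leq1$ and $q-p=1$.
\end{proof}

Since $Q_I^2\geq|Q_I|$, the lemma contains Raposo's inequality $P(Y)\leq2^{\min(p,q)}$~\cite{Rap2}. Keeping
only the terms with $\tau$ and using $-\log(1-x)\geq x$, we also get
\begin{equation}\label{eqSame}
 D(Y)\geq\sum_{\{y,y'\}\subset Y,\ y\neq y',\ yy'>0}e^{-2|t(y)-t(y')|}.
\end{equation}

\section{The integral formula for \texorpdfstring{$r_2=1$}{r2=1}}\label{secFormula}
Multiplying all entries by a non-zero real number, we may assume that $\Y=Y\cup\{e^{\pm i\theta}\}$, with
$Y$ as in Lemma~\ref{lemReal} and
\[
 g\coloneqq\cos\theta\in[0,1),\qquad\sigma\coloneqq\sin\theta>0,\qquad p+q=r_1.
\]
The conjugate couple contributes the factor $2\sigma$. Its interaction with a positive element at distance
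$s$ contributes $A(s)$ to $\log P(\Y)$, and with a negative one $B(s)$, where
\begin{align*}
 A(s)&\coloneqq\log(1-2ge^{-s}+e^{-2s}), & a&\coloneqq A''=\frac{1-gc}{(c-g)^2},\\
 B(s)&\coloneqq\log(1+2ge^{-s}+e^{-2s}), & b&\coloneqq B''=\frac{1+gc}{(c+g)^2}.
\end{align*}
For integers $i,j\geq0$ let
\[
 H(i,j)\coloneqq ia+jb-\tau\binom i2-\tau\binom j2 .
\]
We apply~\eqref{eqTent} to $A$ and $B$, use~\eqref{eqD}, and drop the terms with $\tau$ for the intervals
not containing $0$. The result is
\begin{equation}\label{eqBasic}
 \log P(\Y)\leq\log(2\sigma)+\frac{r_1}2\log2-\frac12\int kQ_I^2\,dI+\int_{I\ni0}H(p_I,q_I)\,dI.
\end{equation}

We need the following identities, in which $z\coloneqq c^2-1=\sinh^2s$. Each is checked by clearing
denominators.
\begin{gather}
 \tau-a=\frac{1+g^2+g(c^3-3c)}{z(c-g)^2},\qquad
 \tau-b=\frac{1+g^2-g(c^3-3c)}{z(c+g)^2},\label{eqId1}\\
 k+a=\frac{(1-2g)(c+1)^2+(1+g)^2}{2(c+1)(c-g)^2},\qquad
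 k+\tau-b=\frac{(1-2g)(c-1)^2+(1+g)^2}{2(c-1)(c+g)^2},\label{eqId2}\\
 a+b=\tau(1+\Phi),\qquad\text{where}\quad
 \Phi\coloneqq\frac{(4\sigma^2-3)z^2-\sigma^4}{(z+\sigma^2)^2}.\label{eqId3}
\end{gather}
The function $c^3-3c$ increases from $-2$ for $c\geq1$, so $a\leq\tau$ always. Also $|\Phi|\leq1$ if
$g\leq1/2$, and $\Phi\leq0$ if $g\geq1/2$.

We call a function $\beta(s)$ \emph{admissible} if, for almost all $s>0$,
\begin{equation}\label{eqAdm}
 0\leq a+\beta\leq\tau\qquad\text{and}\qquad0\leq b-\beta\leq\tau.
\end{equation}

\begin{lemma}\label{lemAdm}
If $\beta$ is admissible, then
\[
 \log P(\Y)\leq\log(8\sigma^3)+\frac{r_1}2\log2-\frac12\int kQ_I^2\,dI+\int_{I\ni0}\beta Q_I\,dI.
\]
\end{lemma}
\begin{proof}
If $0\leq\alpha\leq\tau$, then $j\alpha-\tau\binom j2-\alpha=(j-1)(\alpha-j\tau/2)\leq0$ for every integer
$j\geq0$. Taking $\alpha=a+\beta$ and $\alpha=b-\beta$ gives $H(i,j)\leq a+b+\beta(j-i)$. Insert this
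in~\eqref{eqBasic} and use $\int_{I\ni0}(a+b)\,dI=A(0)+B(0)=\log(4\sigma^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thOne}}\label{secOne}
The upper bound to be proved is
\begin{equation}\label{eqGoal}
 P(\Y)\leq8\cdot2^{\intpart{r_1/2}}\ \text{ for $r_1$ even},\qquad
 P(\Y)\leq8M\cdot2^{\intpart{r_1/2}}\ \text{ for $r_1$ odd}.
\end{equation}
We distinguish three cases. The last two use the elementary inequality
\begin{equation}\label{eqInt}
 \mu Q\leq\tfrac12(Q^2+Q)\qquad(0\leq\mu\leq1,\ Q\in\mathbb Z).
\end{equation}

\subsection{The case \texorpdfstring{$g\geq1/2$}{g>=1/2}}
We claim that
\begin{equation}\label{eqLarge}
 H(i,j)\leq a_++b+2k(j-i-1)_+ .
\end{equation}
Here $a+b\leq\tau$, so $H(i+1,j+1)-H(i,j)=a+b-\tau(i+j)\leq0$ unless $i=j=0$. It is therefore enough to
check the pairs $(1,1)$, $(i,0)$ and $(0,j)$. We have $b>0$, $H(1,1)=a+b$, and $H(i,0)\leq a_+$ because
$a\leq\tau$. For $j\geq1$ we have $H(0,j)\leq b+(j-1)(b-\tau)$. Finally $1+gc\leq c+g$ gives
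$b\leq1/c\leq c/(c^2-1)=2k+\tau$. This proves~\eqref{eqLarge}.

For an integer $Q$, the number $Q^2-4(Q-1)_+$ is non-negative, and it is at least $1$ if $Q$ is odd.
Hence~\eqref{eqBasic}, \eqref{eqLarge} and~\eqref{eqCharge} give
\[
 \log P(\Y)\leq\log(2\sigma)+\intpart{r_1/2}\log2+\int_0^\infty s(a_++b)\,ds.
\]
The function $a$ is negative exactly for $s>s_0$, where $\cosh s_0=1/g$, that is,
$s_0=\operatorname{artanh}\sigma$. Since $A(s)=\log(2(c-g))-s$, the last integral equals
\[
 \log(4\sigma^2)-\big(A(s_0)-s_0A'(s_0)\big)
 =\log(4\sigma^2)-\log\frac{2\sigma^2}g+\frac{s_0}\sigma=\log(2g)+\frac{s_0}\sigma.
\]
Thus $P(\Y)\leq4g\sigma e^{s_0/\sigma}\,2^{\intpart{r_1/2}}$. The logarithmic derivative of
$4g\sigma e^{s_0/\sigma}$ with respect to $\sigma$ is $(2-s_0/\sigma)/\sigma$. It is positive for
$\sigma\leq\sqrt3/2$, because $s_0/\sigma$ is increasing and equals
$\frac2{\sqrt3}\log(2+\sqrt3)<1.521$ at the endpoint. Therefore
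$4g\sigma e^{s_0/\sigma}<\sqrt3\,e^{1.521}<7.93$, and~\eqref{eqGoal} holds.

\subsection{The case \texorpdfstring{$g\leq1/2$ and $q\leq p$}{g<=1/2 and q<=p}}
Take $\beta\coloneqq\max(0,-a,b-\tau)$. It is admissible because $b\geq0$, $a\leq\tau$ and
$0\leq a+b\leq2\tau$. By~\eqref{eqId2} we have $0\leq\beta\leq k$, so~\eqref{eqInt} gives
\[
 \int_{I\ni0}\beta Q_I\,dI\leq\frac12\int k(Q_I^2+Q_I)\,dI.
\]
Lemma~\ref{lemAdm} and~\eqref{eqCharge} now yield
$P(\Y)\leq8\sigma^32^q\leq8\cdot2^{\intpart{r_1/2}}$.

When $g=0$, replacing $\Y$ by $-\Y$ exchanges $p$ and $q$. So this also settles the case $g=0$ completely.

\subsection{The case \texorpdfstring{$0<g\leq1/2$ and $q>p$}{0<g<=1/2 and q>p}}
This is where $M$ appears. Put $\eta=0$ if $g\leq1/4$ and $\eta=1$ otherwise, and define
\begin{gather*}
 \psi(x)\coloneqq(1-x^2)(1+2gx+x^2)=1+2gx-2gx^3-x^4,\\
 L(x)\coloneqq\log\psi(x)-\eta\log(1-x^6).
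\end{gather*}
The number $\psi(x)$ is the factor gained by adjoining $-x$ to $\{\pm1,e^{\pm i\theta}\}$.

\begin{lemma}\label{lemL}
The function $L$ is concave on $[0,1/2]$, and $L'$ vanishes at a point $x_0\in(0,1/2]$, with $x_0<0.402$ if
$\eta=0$. The number $\Psi\coloneqq e^{L(x_0)}$ satisfies $\Psi\leq4/3$ and $\sigma^3\Psi\leq M$.
\end{lemma}
\begin{proof}
On $[0,1/2]$ we have
\[
 \psi\leq e^L\leq\frac{1+x+x^2}{1+x^2+x^4}=\frac1{1-x+x^2}\leq\frac43,
\]
and $\psi''\leq-12x^2$. Consequently
\[
 L''\leq\frac{\psi''}\psi+\frac{30x^4+6x^{10}}{(1-x^6)^2}\leq-9x^2+32x^4\leq0.
\]
Next, $L'(0)=2g>0$. If $\eta=0$, then $\psi'(x)\leq\frac12(1-3x^2)-4x^3<0$ at $x=0.402$. If $\eta=1$, then
$L'(1/2)=\frac{8g+4}{4g+5}-\frac87\leq0$. This gives $x_0$, and it remains to bound $\sigma^3\Psi$.

Let $\eta=0$. Put $U=1-g^2$, $V=1-x^2$ and $W=1+2g^2+\frac32x^2$. Then $1+2gx+x^2\leq W$ and
$2U+\frac32V+W=\frac92$. The weighted inequality between arithmetic and geometric means gives
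\begin{equation}\label{eqM}
 \sigma^3\psi(x)\leq U^{3/2}VW\leq\Big(\frac{27}{28}\Big)^{3/2}\cdot\frac67\cdot\frac97=M,
\end{equation}
with equality for $x=2g=1/\sqrt7$.

Let $\eta=1$. For fixed $x\in[0,1/2]$, the derivative of $\log(\sigma^3e^{L(x)})$ with respect to $g$ is
\[
 -\frac{3g}{1-g^2}+\frac{2x}{1+2gx+x^2}\leq-\frac45+\frac45=0.
\]
So $\sigma^3e^{L(x)}\leq(15/16)^{3/2}(1+x/2+x^2)/(1+x^2+x^4)$. From $x^4\geq\frac38x^2-\frac9{256}$ we get
\[
 1.149\,(1+x^2+x^4)-(1+x/2+x^2)\geq0.108-x/2+0.579\,x^2>0,
\]
the last quadratic having negative discriminant. Hence
$\sigma^3\Psi\leq1.149\,(15/16)^{3/2}<1.043<M$.
\end{proof}

Let $d\coloneqq-\log x_0$ and $\chi(s)\coloneqq L(\min(e^{-s},x_0))$. The function $\chi$ is constant on
$[0,d]$, and it is $C^1$ because $L'(x_0)=0$.

\begin{lemma}\label{lemChi}
The function $\beta\coloneqq\chi''$ is admissible.
\end{lemma}
\begin{proof}
Let $s>d$. Since $\sinh3s=(4z+3)\sinh s$, we have $\beta=b-\tau+9\eta\tau/(4z+3)^2$. The second condition
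in~\eqref{eqAdm} is then clear, and by~\eqref{eqId3} the first reads
\begin{equation}\label{eqPhi}
 0\leq\Phi+\frac{9\eta}{(4z+3)^2}\leq1.
\end{equation}
As $e^{-s}\leq1/2$, we have $z\geq9/16$, and so
\[
 \frac{\partial\Phi}{\partial(\sigma^2)}=\frac{2z\big(2z^2+3z-\sigma^2(2z+1)\big)}{(z+\sigma^2)^3}
 \geq\frac{2z(2z-1)(z+1)}{(z+\sigma^2)^3}>0.
\]
Comparison with $\sigma^2=3/4$ and $\sigma^2=1$ gives
\[
 -\frac9{(4z+3)^2}\leq\Phi\leq1-\frac2{z+1}\leq1-\frac9{(4z+3)^2},
\]
which is~\eqref{eqPhi} for $\eta=1$. If $\eta=0$, then $e^{-s}<0.402$, so $\sinh s>1.042$ and $z^2>75/64$.
This says that $\Phi>0$ at $\sigma^2=15/16$. Hence $\Phi>0$ for all $g\leq1/4$, and~\eqref{eqPhi} holds again.

For $s<d$ we have $\beta=0$, and we need only $a\geq0$ and $b\leq\tau$. The limit of $\beta$ as $s$
decreases to $d$ is $x_0^2L''(x_0)\leq0$. Passing to this limit in~\eqref{eqAdm} shows that $a\geq0$ and
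$b\leq\tau$ at $s=d$. The numerator of $a$ and the numerator of $\tau-b$ in~\eqref{eqId1} both decrease
with $s$, so these inequalities persist for $s<d$.
\end{proof}

The next lemma moves the last term of Lemma~\ref{lemAdm} to intervals on which it can be absorbed.

\begin{lemma}\label{lemMu}
Let $E\coloneqq\log\Psi-\chi$. There is a continuous function $I\mapsto\mu_I\in[0,1]$ such that
$E(|t|)=\int_{I\ni t}\mu_Ik\,dI$ for every $t\in\R$.
\end{lemma}
\begin{proof}
The continuous function $f\coloneqq E+E'$ vanishes on $[0,d]$. For $s>d$ it equals
$L(x_0)-L(x)+xL'(x)$ with $x=e^{-s}$, and the derivative of this expression in $x$ is $xL''(x)\leq0$. Thus
$f$ is non-decreasing in $s$, and $0\leq f\leq\log\Psi<1/2$.

Put $\kappa(s)\coloneqq\int_s^\infty k=1/(1+e^s)$. Then $\kappa(0)=1/2$, $\kappa+\kappa'=\kappa^2$ and
$\int_0^\infty\kappa^2=\log2-1/2<1/4$. Write $(\mu*\kappa)(t)=\int_0^t\mu(u)\kappa(t-u)\,du$. Since $f$ is
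non-decreasing, the map $\mu\mapsto2f-2\mu*\kappa^2$ preserves the set of continuous functions on
$[0,\infty)$ with $0\leq\mu\leq2f$. It is a contraction for the uniform norm, so it has a fixed point $\mu$.
This function takes values in $[0,1]$, and $\mu(0)=0$.

The function $F=\mu*\kappa$ satisfies $F(0)=0$ and $F+F'=\mu/2+\mu*\kappa^2=f$. Hence $F=E$. Set
$\mu_I\coloneqq\mu(\operatorname{dist}(0,I))$. For $t\geq0$,
\[
 \int_{I\ni t}\mu_Ik\,dI=\int_0^t\mu(u)\int_t^\infty k(v-u)\,dv\,du=E(t),
\]
and the case $t<0$ is symmetric.
\end{proof}

Let $\epsilon(y)=1$ for $y<0$ and $\epsilon(y)=-1$ for $y>0$. By~\eqref{eqTent}, Lemma~\ref{lemMu}
and~\eqref{eqInt} applied to $-Q_I$,
\begin{align*}
 \int_{I\ni0}\chi''Q_I\,dI=\sum_{y\in Y}\epsilon(y)\chi(|t(y)|)
 &=(q-p)\log\Psi-\int\mu_IkQ_I\,dI\\
 &\leq(q-p)\log\Psi+\frac12\int k(Q_I^2-Q_I)\,dI.
\end{align*}
Lemmas~\ref{lemAdm} and~\ref{lemChi}, together with~\eqref{eqCharge}, give
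\[
 P(\Y)\leq8\sigma^3\,2^p\,\Psi^{q-p}.
\]
Since $\Psi^2<2$, the right-hand side is at most $8\cdot2^{r_1/2}$ for even $r_1$, and at most
$8\sigma^3\Psi\cdot2^{\intpart{r_1/2}}$ for odd $r_1$. By Lemma~\ref{lemL}, this completes the proof
of~\eqref{eqGoal}.

\subsection{Sharpness}
The extremal sets are those found in~\cite{Bat,BM2}. We have $P(\{\pm1,\pm i\})=16$. For
$x=2g=1/\sqrt7$, the set $\{-x,\pm1,e^{\pm i\theta}\}$ gives $16\sigma^3\psi(x)=16M$ by~\eqref{eqM}, and so
does the set of its reciprocals. Because four moduli coincide, these examples realize every place of the
conjugate couple for $n=4$ and $n=5$. Adjoining couples of opposite real numbers tending to $0$ or to
$\infty$, as in~\eqref{eqMono}, gives the stated value for every $n$ and every place. \qed

\section{Proof of Theorems~\ref{thRec} and~\ref{thAll}}\label{secAll}
Let $r_2\geq1$ and $N\coloneqq2r_2$. Implied constants are absolute unless a subscript indicates otherwise.
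We call a set $\Y$ of signature $(r_1,r_2)$ \emph{essential} if $r_1\geq2$ and $P(\Y)>2S_{n-2,r_2}$. We
first show that essential sets are concentrated, and then estimate $P$ on them by a determinant.

\subsection{The shape of an essential set}
A \emph{cell} is an interval $[J,J+1)$ with $J\in\mathbb Z$. Let $m_J$ and $z_J$ count the real and the
non-real elements of $\Y$ in it, and put $\ell\coloneqq\sum_J\log(1+z_J)$. Note that $1\leq\ell\leq N$.

\begin{proposition}\label{propShape}
An essential set has $O(N)$ elements and meets $O(\ell)$ cells.
\end{proposition}
\begin{proof}
Every set $Y$ of real elements of $\Y$ satisfies
\begin{equation}\label{eqCut}
 D(Y)\leq1+\sum_{y\in Y}\ \sum_{y'\in\Y\setminus Y}e^{-|t(y)-t(y')|}.
\end{equation}
This is trivial if $|Y|\leq1$. Otherwise~\eqref{eqMono} gives
$2^{\intpart{|Y|/2}}P(\Y\setminus Y)\leq2S_{n-2,r_2}<P(\Y)$, while the double sum is an upper bound for
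$\log P(\Y)-\log P(Y)-\log P(\Y\setminus Y)$.

\smallskip
\emph{Step 1: the number of real elements in a cell.}
A cell contains at least $m_J(m_J-2)/4\geq(m_J^2-4)/8$ pairs of equal sign. Let $\rho\in[1/2,1)$ and
$\omega_J\coloneqq\rho^{2|J|}$. Apply~\eqref{eqSame} and~\eqref{eqCut} to the real elements in the cells with
$|J|\leq R$, multiply by $\rho^{2R}-\rho^{2R+2}$, and sum over $R\geq0$. With $X=\sum\omega_Jm_J^2$ we get
\[
 X\ll\frac1{1-\rho}+\sum_{J,J'}e^{-|J-J'|}\big((\omega_J-\omega_{J'})_+\,m_Jm_{J'}+\omega_J\,m_Jz_{J'}\big).
\]
Now $(\omega_J-\omega_{J'})_+\leq2(1-\rho)|J-J'|\,\omega_J$ and
$\omega_J\leq2^{|J-J'|}\sqrt{\omega_J\omega_{J'}}$. Put $Z=\sum\omega_Jz_J^2$. Since $2<e$, the
Cauchy--Schwarz inequality gives
\[
 X\ll(1-\rho)^{-1}+(1-\rho)X+\sqrt{XZ},
\]
uniformly in $\rho$. We fix an absolute $\rho$ close enough to $1$ and conclude that $X\ll1+Z$. The same
argument can be centred at any cell, so
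\[
 m_J\ll1+h_J,\qquad\text{where}\quad h_J\coloneqq\sum_{J'}\rho^{|J-J'|}z_{J'}.
\]

\smallskip
\emph{Step 2: heavy cells.}
Call a cell \emph{heavy} if $h_J\geq1$, and \emph{light} otherwise. The number of heavy cells is at most
$\sum_{J,J'}\min(1,\rho^{|J-J'|}z_{J'})\ll\ell$. They contain all the non-real elements, and
$O(\sum h_J)=O(N)$ elements in total. Let $Y$ be the set of elements in light cells. It remains to prove
that $|Y|\ll\ell$.

A light cell contains $O(1)$ elements. If $J$ is light and $J'$ is heavy, then
$m_{J'}+z_{J'}\ll h_{J'}\leq2^{|J-J'|}h_J<2^{|J-J'|}$. So each heavy cell contributes $O(1)$ to the double
sum in~\eqref{eqCut}. Both that sum and $D(Y)$ are therefore $O(\ell)$.

\smallskip
\emph{Step 3: light cells.}
Let $T\geq1$ be a large absolute constant. We discard $y\in Y$ in each of the following cases:
\begin{itemize}
\item[(a)] no other element of $Y$ lies within distance $1$ of $y$;
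\item[(b)] two elements of $Y$ of equal sign, possibly including $y$, lie within distance $T$ of $y$;
\item[(c)] $\sum_{y'\in\Y\setminus Y}e^{-|t(y)-t(y')|}>1/(4e)$;
\item[(d)] $y$ is among the first nine or the last nine elements in its maximal run of consecutive light
cells.
\end{itemize}
Each case occurs $O_T(\ell)$ times. In case (a), the intervals of length less than $1$ containing $y$
contain no other element of $Y$, and they contribute a fixed positive amount to~\eqref{eqD}. In case (b),
\eqref{eqSame} shows that at most $e^{4T}D(Y)$ pairs are involved, each for $O(T)$ elements $y$. Cases (c)
and (d) follow from Step~2.

Suppose that some $y$ is not discarded. Then exactly one other element $y^*\in Y$ lies within distance $T$
of $y$. It has the opposite sign and lies within distance $1$. By (c), no further element of $\Y$ lies on
the segment joining $t(y)$ and $t(y^*)$. For $w\in\Y\setminus\{y,y^*\}$ let $x_w\coloneqq e^{-s}$, where $s$
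is the distance from $w$ to this segment. For $T$ large enough,
\[
 \sum_wx_w\leq\frac14+O(e^{-T})\leq\frac12.
\]
By (d), the run contains at least eight further elements on each side of the segment. Fix a side, and let
$w_0$ be the eighth of them, lying in the cell $J$. The non-real elements on this side lie beyond $w_0$, so
the sum of their $x_w^2$ is at most $e^2h_Jx_{w_0}^2<8x_{w_0}^2$. Consequently
\[
 \sum_{w\notin\R}x_w^2\leq\sum_{w\in\R}x_w^2.
\]

Let $\lambda=e^{-|t(y)-t(y^*)|}$. The two factors linking $w$ to $y$ and $y^*$ have product
$|(1-\xi)(1+\lambda\xi)|$, where $|\xi|=x_w$ and $\xi$ is real if $w$ is. This product is at most
$1+(1-\lambda)x_w-\lambda x_w^2$ for real $w$, and at most $1+(1-\lambda)x_w+\lambda x_w^2$ in any case.
Therefore
\[
 \log\frac{P(\Y)}{P(\Y\setminus\{y,y^*\})}\leq\log(1+\lambda)+\frac{1-\lambda}2\leq\log2,
\]
which is impossible for an essential set. So every element of $Y$ is discarded, and $|Y|\ll\ell$.
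\end{proof}

\subsection{A determinant estimate}
We refine the proof of Remak's bound by Hadamard's inequality (compare~\cite{Bertin}). Order
$\Y=\{y_1,\ldots,y_n\}$ by modulus, put $\gamma_j\coloneqq\prod_{i>j}|y_i|$, and define
\[
 v(y)\coloneqq\frac{(\gamma_jy^j)_{1\leq j\leq n}}{\max_j\gamma_j|y|^j}\in\mathbb C^n.
\]
Then $\|v(y)\|^2\leq n$. For $y=y_i$ the maximum is attained at $j=i$, so Vandermonde's formula gives
$P(\Y)=\|v(y_1)\wedge\cdots\wedge v(y_n)\|$.

A dyadic interval of \emph{level} $i\geq0$ is an interval $I=[u2^{-i},(u+1)2^{-i})$ with $u\in\mathbb Z$. We
call it \emph{sparse} if the concentric interval $5I$, five times as long, contains at most $2^i$ elements
of $\Y$.

\begin{lemma}\label{lemWedge}
There is an absolute constant $C_1\geq1$ with the following property. If $w_1,\ldots,w_p$ have the same
argument and lie in a sparse interval of level $i$, then
\[
 \|v(w_1)\wedge\cdots\wedge v(w_p)\|\leq(C_12^i)^{p/2}\,2^{-p^2/4}.
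\]
\end{lemma}
\begin{proof}
Let $t_0$ be the centre of the interval and $\delta=2^{-i}$. Write $v(e^{t_0})=(u_j)_j$ and choose $j_0$ with
$u_{j_0}=1$. As $j$ moves away from $j_0$, each step multiplies $u_j$ by $e^{-|t_0-t(y)|}$ for a new element
$y\in\Y$. All but at most $1/\delta$ of these factors are at most $e^{-2\delta}$. Hence
$u_j\leq e^{2-2\delta|j-j_0|}$.

Let $|\zeta|=1$ and $|t-t_0|\leq\delta/2$. For some $\lambda\in(0,1]$ we have
\[
 v(\zeta e^t)=\lambda\big(\zeta^ju_je^{(j-j_0)(t-t_0)}\big)_j
 =\lambda\sum_{l\geq0}\Big(\frac{t-t_0}\delta\Big)^lV_l,\qquad
 V_l\coloneqq\Big(\zeta^ju_j\frac{(\delta(j-j_0))^l}{l!}\Big)_j.
\]
The coordinates of $V_l$ are at most $e^{2-\delta|j-j_0|}$ in modulus, so $\|V_l\|^2\ll2^i$. The coefficient
of $V_l$ is at most $2^{-l}$ in modulus. When we expand the exterior product, only terms with distinct
indices $l_1,\ldots,l_p$ survive, and for these $\sum l_\nu\geq p(p-1)/2$. The sum of $2^{-\sum l_\nu}$ over
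such indices is at most $2^{-p(p-1)/4}(\sum_l2^{-l/2})^p$. The lemma follows.
\end{proof}

\begin{proposition}\label{propDet}
An essential set satisfies $\log P(\Y)\leq\frac N2\log N-r_1+O(\log^3N)$.
\end{proposition}
\begin{proof}
Let $U\geq C_1$ be an absolute constant, to be fixed at the end. By Remak's bound we may assume $n>U$.

Intervals with $2^i\geq n$ are sparse, so every element lies in a unique maximal sparse dyadic interval. Let
$W_i$ be the number of maximal sparse intervals of level $i$ that contain an element. If $i\geq1$, the
parent $\hat I$ of such an interval is not sparse, so $5\hat I$ contains more than $2^{i-1}$ elements. In
particular $W_i=0$ for $2^i\geq2n$.

Call an element \emph{central} if the level of its interval satisfies $2^i\geq n/U$. A central element has
more than $n/(2U)$ elements within distance $10U/n$. Hence a family of central elements with mutual
distances above $20U/n$ has fewer than $2U$ members. It follows that the central elements are covered by
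$O_U(1)$ intervals of length $1/n$. If $N'$ denotes the number of non-real elements that are not central,
then
\begin{equation}\label{eqEll}
 \ell\leq N'+O_U(\log n).
\end{equation}

We group the real elements by sign and by maximal sparse interval, and take the non-real ones singly. By
Lemma~\ref{lemWedge}, a group of $p$ real elements at level $i$ has an exterior product whose norm is at most
$\exp(-2p+C_2(1+i)^2)$, with $C_2$ absolute. By the same lemma with $p=1$, an element that is not central has
$\|v(y)\|^2\leq C_1n/U$. The Hadamard--Fischer inequality gives
\begin{equation}\label{eqFischer}
 \log P(\Y)\leq\frac N2\log n-\frac{N'}2\log\frac U{C_1}-2r_1+2C_2\sum_i(1+i)^2W_i.
\end{equation}

Proposition~\ref{propShape} gives $W_i\ll2^i\ell$. For $2\leq2^i<2n$ we also have
\[
 W_i\leq O_U(1)+20\cdot2^{-i}(N'+r_1).
\]
Indeed, only $O_U(1)$ of the intervals $5\hat I$ contain a central element. Each of the others contains
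more than $2^{i-1}$ non-central elements, each element lies in at most five of them, and each parent has
two children.

Choose an absolute $i_0$ with $40C_2\sum_{i>i_0}(1+i)^22^{-i}\leq1/2$. We use the first bound on $W_i$ for
$i\leq i_0$ and the second for $i>i_0$. By~\eqref{eqEll}, the last term of~\eqref{eqFischer} is at most
$C_3N'+r_1/2+O_U(\log^3n)$, where $C_3$ does not depend on $U$. Now take $U=C_1e^{2C_3}$, so that the terms
with $N'$ cancel. Since $\frac N2\log n\leq\frac N2\log N+\frac{r_1}2$ and $n\ll N$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thRec} and of the upper bound in Theorem~\ref{thAll}}
By~\eqref{eqMono}, an essential set has $P(\Y)\geq S_{N,r_2}=N^{N/2}$. By Proposition~\ref{propDet} it
therefore has $O(\log^3N)$ real elements. If $S_{n+2,r_2}\neq2S_{n,r_2}$, then~\eqref{eqMono} shows that there
is an essential set with $r_1+2$ real elements. This proves Theorem~\ref{thRec}.

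For $r_1\leq\max(1,\log^2N)$, Remak's bound gives
$\Delta(r_1,r_2)\leq\frac{r_1}2(1+\log n)\ll r_1\log N$. For general $r_1$, replace $n$ by $n-2$ as long as
$r_1\geq2$ and $S_{n,r_2}=2S_{n-2,r_2}$. This does not change $\Delta$. When the process stops, either
$r_1\leq1$ or $S_{n,r_2}$ is a supremum over essential sets. In both cases $\Delta\ll\log^3N$.

\subsection{Proof of the lower bound in Theorem~\ref{thAll}}
Remak's bound is attained for $r_1=1$ and $r_1=2$, and $\Delta(r_1+2,r_2)\geq\Delta(r_1,r_2)$. So
$\Delta(r_1,r_2)\geq\frac12\log N$ for all $r_1\geq1$, and we may assume that $N$ is large and $r_1\geq1$. Put
\[
 \Lambda=\tfrac14\log N,\qquad m=\min\big(r_1,\intpart{\Lambda^2/5}\big),\qquad\nu=\intpart{N/m},\qquad
 x_i=\tanh\frac{i\Lambda}m\quad(1\leq i\leq m).
\]
Then $x_i\leq1-N^{-1/2}$, and so $x_i^\nu\leq N^{-2}$. The polynomial
\[
 u(z)\coloneqq\prod_{i=1}^m\frac{1-(x_iz)^\nu}{1-x_iz}
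\]
has non-negative coefficients, degree less than $N$, and no zero in the closed unit disc. Thus
$\mathcal B(z)\coloneqq z^Nu(1/z)/u(z)$ is a Blaschke product of degree $N$, with $\mathcal B(0)=0$ and
$\mathcal B(\pm1)=1$. The monic real polynomial
\[
 G(z)\coloneqq u(z)+z^Nu(1/z)=u(z)(1+\mathcal B(z))
\]
consequently has $N$ simple zeros $w$, all non-real and on the unit circle.

At these zeros $w\mathcal B'(w)=-|\mathcal B'(w)|$. The residues of $u(z)/(zG(z))$ add up to zero, which
gives the familiar identity $\sum_w1/|\mathcal B'(w)|=1$. By the inequality between the means,
$\prod_w|\mathcal B'(w)|\geq N^N$. Moreover,
\begin{gather*}
 \prod_w\Big(|u(w)|\prod_i|1-x_iw|\Big)=\prod_{w,i}|1-(x_iw)^\nu|\gg1,\\
 \prod_{w,i}|1-x_iw|=\prod_iG(x_i)\geq\prod_iu(x_i)\gg\prod_{i,j}\frac1{1-x_ix_j}.
\end{gather*}
Let $\Y$ consist of the zeros of $G$ and of $x_1,\ldots,x_m$. Since $G'(w)=u(w)\mathcal B'(w)$,
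\begin{align*}
 P(\Y)^2&\geq\prod_{i<j}(x_j-x_i)^2\prod_w|G'(w)|\prod_{w,i}|1-x_iw|^2\\
 &\gg N^N\prod_i\frac1{1-x_i^2}\prod_{i<j}\Big(\frac{x_j-x_i}{1-x_ix_j}\Big)^2
 =N^N\prod_i\cosh^2\frac{i\Lambda}m\ \prod_{i<j}\tanh^2\frac{(j-i)\Lambda}m.
\end{align*}
We have $\cosh s\geq e^s/2$, and the decreasing function $-\log\tanh s$ has integral $\pi^2/8$ over
$(0,\infty)$. Hence
\[
 2\log P(\Y)\geq N\log N+m\Lambda-\frac{\pi^2m^2}{4\Lambda}-O(m)\geq N\log N+\frac{m\Lambda}2-O(m).
\]
Finally $S_{n,r_2}\geq2^{\intpart{(r_1-m)/2}}P(\Y)$ by~\eqref{eqMono}. Thus
$\Delta(r_1,r_2)\geq m\Lambda/4-O(m)\gg m\log N$, as required. \qed

\section{Final remarks}\label{secFinal}
We do not determine $S_{n,r_2}$ exactly for $r_2\geq2$ and $r_1\geq3$. For even $n$, the value in
Theorem~\ref{thOne} comes from the roots of unity of degree $2r_2+2$ together with distant couples $\pm x$.
This recipe is not optimal for any $r_2\geq2$, as we now show.

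Let $d=r_2+1\geq3$. For small real $\delta$, the roots of $z^d+\delta z^{d-1}-\delta z-1$ lie on the unit
circle and include $1$. Their product $P$ is smooth in $\delta$ and maximal at $\delta=0$, so it equals
$d^{d/2}(1+O(\delta^2))$. For $\delta>0$, adjoining $\delta^{2/3}$ multiplies it by
$1+\delta^{5/3}+O(\delta^2)$. We obtain a set $V$ with $P(V)>d^{d/2}$. The square roots of the elements of
$V$ form a set of signature $(4,r_2)$ whose product is $2^{d+1}P(V)^2>2(2d)^d$. Therefore
\[
 S_{2r_2+4,r_2}>2S_{2r_2+2,r_2}\qquad(r_2\geq2).
\]

The constants in Theorems~\ref{thRec} and~\ref{thAll} are effective, but we have not computed them. By
Theorem~\ref{thAll}, the threshold in Theorem~\ref{thRec} cannot be lowered to $o(\log^2r_2)$. Its exact
order, between $\log^2r_2$ and $\log^3r_2$, remains open.

Finally, it is observed in~\cite[Section~8]{BM2} that even the value $S_{9,1}=64M$ does not allow the method
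of~\cite{ADF} to find the smallest regulator in signature $(7,1)$. Since this value is exact, progress in
that signature has to come from another part of the method.

\end{document}
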